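\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CL}{C^{\textnormal{(Lin)}}}

\begin{document}
\title{Order-Optimal Bounds for Linear-Feedback Schemes in Gaussian Broadcast Channels with Common Message}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest rate $\CL$ at which a linear-feedback scheme with a real message point can send a common message over the $K$-user Gaussian broadcast channel. Wu, Minero, and Wigger gave an upper bound on $\CL$ that is below capacity. We determine $\CL$ up to a universal constant factor for all $K$, all powers, and all noise variances. This yields a necessary and sufficient condition for $\CL$ to vanish as $K\to\infty$. For the noise variances $\sigma_k^2=e^{-k}$, where the earlier upper bounds stay bounded away from zero, $\CL$ is of order $1/\log\log K$.

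For equal noise variances, we find the exact value of $\CL$ whenever a Hadamard matrix of order $K$ exists, and we show that the same formula is strictly too large for every other $K$. We also find the limit of $K\CL$.
\end{abstract}

\section{Introduction}
A transmitter with perfect feedback wishes to send one message to all $K\geq2$ receivers of a Gaussian broadcast channel (BC). We are interested in schemes of the Schalkwijk--Kailath type \cite{SK}, in which the message is represented by one real number and each input is linear in this number and in the past outputs. Related schemes achieve the sum-capacity of the two-user and of the symmetric Gaussian multiple-access channel (MAC) \cite{Oz,Kramer,SGK}, and they enlarge the rate region of the BC with private messages \cite{OL,Elia,AMF}.

With a common message they do less well. Wu, Minero, and Wigger \cite{WMW} proved that their largest rate $\CL$ is below capacity, and gave a sufficient condition for $\CL\to0$ as $K\to\infty$. Their method is to turn a common-message scheme into a private-message scheme and then to apply an outer bound for private messages. For two receivers or for equal noise variances, this outer bound can be replaced by the exact results that Belhadj Amor, Steinberg, and Wigger \cite{BSW} later obtained from \cite{Oz,AWKJ} by MAC--BC duality. To our knowledge, these are the best upper bounds on $\CL$ so far.

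In this paper we prove upper and lower bounds on $\CL$ whose ratio is a universal constant. They show that no bound derived from a private-message capacity region can have this property, and they tell exactly when $\CL$ vanishes. For equal noise variances we obtain exact results, which turn out to depend on the existence of Hadamard matrices. We do not obtain the exact value of $\CL$ for all parameters, and our two universal constants are far apart.

The following picture explains the form of the answer. Sort the receivers from weakest to strongest and divide them into groups of sizes $1,2,4,\ldots$. Several groups can be served at once, as in superposition coding. But each receiver refines only one number, and it cannot start a new refinement until the last one has been separated from the signals of the stronger groups. Each stronger group doubles this delay. A group of $2^i$ receivers can hide a delay of about $2^i$ by taking turns, so it can share the channel with about $i$ stronger groups. Our main task is to prove that no time-varying linear scheme does substantially better.

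Section~\ref{sec:setup} gives the model, Section~\ref{sec:private} reviews the earlier bounds, and Section~\ref{sec:results} states our results. The proofs are in Sections~\ref{sec:prop}--\ref{sec:thm2} and the appendices.

\emph{Notation:} We write $\set K=\{1,\ldots,K\}$. Vectors are bold, $\vect e_j$ is the $j$-th unit vector, and $\delta_{jk}$ is the Kronecker symbol. For a matrix $\mat A$, $\|\mat A\|_F$ is the Frobenius norm and $\mat A_{\set S}$ is the principal submatrix indexed by $\set S$. The semidefinite order is denoted by $\preceq$. A time interval $(s,t]$ consists of the slots $s+1,\ldots,t$. Logarithms without a base are natural. A Hadamard matrix is a square $\pm1$ matrix with orthogonal columns.

\section{Setup}\label{sec:setup}
\subsection{System Model and Capacity}
In slot $t\in\{1,\ldots,n\}$, Receiver~$k\in\set K$ observes
\[
Y_{k,t}=X_t+Z_{k,t}.
\]
The noises are independent centered real Gaussians with variances $\sigma_1^2\geq\cdots\geq\sigma_K^2>0$. The message $M$ is uniform on $\{1,\ldots,\lfloor e^{nR}\rfloor\}$ and independent of the noises. The input $X_t$ depends on $M$ and on all earlier outputs, subject to $\sum_t\E[X_t^2]\leq nP$ for a given $P>0$. The rate $R$ is achievable if the probability that some receiver fails to recover $M$ from its own outputs can be made to vanish as $n\to\infty$. Define
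\[
C_k:=\frac12\log\Big(1+\frac P{\sigma_k^2}\Big),\qquad
N_k:=\Big(\sum_{j=1}^k\frac1{\sigma_j^2}\Big)^{-1}.
\]
The capacity is $C_1$.

\subsection{Linear-Feedback Schemes with a Message Point}
We use the class of schemes of \cite{WMW}. The message point $\Theta\in\mathbb R$ is any function of $M$, the input $X_t$ is linear in $\Theta$ and the earlier outputs, and the decoders are arbitrary. Equivalently,
\begin{equation}\label{eq:scheme}
\vect X=\Theta\vect d+\sum_{j=1}^K\mat A_j\vect Z_j,\qquad
\E[\Theta^2]\|\vect d\|^2+\sum_{j=1}^K\sigma_j^2\|\mat A_j\|_F^2\leq nP,
\end{equation}
where $\vect d\in\mathbb R^n$ and the $n\times n$ matrices $\mat A_j$ are strictly lower-triangular. The supremum of the rates achievable in this class is $\CL$.

\section{For Comparison: Bounds from Private Messages}\label{sec:private}
After eliminating the power fractions, \cite[Theorem~1]{WMW} says that $\CL$ is at most the solution $R$ of
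\begin{equation}\label{eq:old}
(e^{2R}-1)\sum_{k=1}^KN_ke^{2(k-1)R}=P.
\end{equation}
It is deduced there that $\CL\to0$ if $\sum_kN_k=\infty$. For equal variances the solution of \eqref{eq:old} is of order $(\log K)/K$.

When all variances equal $\sigma^2$, the linear-feedback sum-capacity with private messages is $\frac12\log(1+\phi P/\sigma^2)$, where $\phi\in[1,K]$ solves
\[
(1+\phi P/\sigma^2)^{K-1}=\big(1+\phi(K-\phi)P/(K\sigma^2)\big)^K;
\]
see \cite{BSW,AWKJ,AMF}. By \cite[Proposition~1]{WMW}, $\CL$ is at most $1/K$ times this sum-capacity. That quotient is the number $R_K^\star$ in Theorem~\ref{thm:exact} below.

The private-message regions behind these bounds contain the region of superposition coding without feedback. Hence none of them gives a bound below the solution of \eqref{eq:old} with $N_k$ replaced by $\sigma_k^2$. If $\sigma_k^2$ decays exponentially, this solution is bounded away from zero uniformly in $K$.

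\section{Main Results}\label{sec:results}
Our converses start from a version of the duality of \cite{BSW} that retains the fact that the message point is one real number.

\begin{Proposition}\label{prop:dual}
Let $0<R<\CL$. For all sufficiently large $n$ there are $\vect v(1),\ldots,\vect v(n)\in\mathbb R^K$ such that
\[
\mat G(t):=\mat I+\sum_{s\leq t}\vect v(s)\vect v(s)\T,\qquad
\Sigma(t):=\mat G(t)^{-1},\qquad
p_k(t):=v_k(t)^2\Sigma_{kk}(t-1)
\]
satisfy
\begin{equation}\label{eq:dual}
\sum_{t=1}^n\sum_{k=1}^K\sigma_k^2p_k(t)\leq nP+1,\qquad
G_{kk}(n)=1+e^{2nR}\quad(k\in\set K).
\end{equation}
\end{Proposition}
\begin{proof}See Section~\ref{sec:prop}.\end{proof}

Let $I:=\lfloor\log_2K\rfloor$ and
\[
\ell_i:=1+C_{2^i},\qquad \beta_i:=2^i/\ell_i,\qquad i\in\{0,\ldots,I\}.
\]
Call a nonempty set $\set E\subseteq\{0,\ldots,I\}$ \emph{admissible} if $|\set E|\leq1+\min\set E$. Up to a shift of the index, these are the sets of Schreier \cite{Schreier}. Define
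\begin{equation}\label{eq:norm}
\|\beta\|_*:=\min\Big\{\sum_{\set E}w_{\set E}\colon\ w_{\set E}\geq0,\ \ \sum_{\set E\ni i}w_{\set E}\geq\beta_i\ \text{ for all }i\Big\},
\end{equation}
where $\set E$ ranges over the admissible sets.

\begin{Theorem}\label{thm:main}
For all $K$, $P$, and $\sigma_1^2,\ldots,\sigma_K^2$,
\[
\frac1{64\,\Lambda}\leq\CL\leq\frac{6\cdot10^4}{\Lambda},
\qquad\text{where}\qquad
\Lambda:=\frac1P\sum_{k=1}^K\sigma_k^2+\|\beta\|_*.
\]
\end{Theorem}
\begin{proof}See Sections~\ref{sec:converse} and~\ref{sec:scheme}.\end{proof}

Every admissible set has $\sum_{i\in\set E}1/(i+1)\leq1$, and each nonempty set $\{i\colon2^j\leq i+1<2^{j+1}\}$ is admissible. Therefore
\begin{equation}\label{eq:normbounds}
\max\Big\{\max_i\beta_i,\ \sum_i\frac{\beta_i}{i+1}\Big\}\leq\|\beta\|_*\leq\sum_j\ \max_{2^j\leq i+1<2^{j+1}}\beta_i.
\end{equation}

\begin{corollary}\label{cor}
Fix $P$ and a sequence $\sigma_1^2\geq\sigma_2^2\geq\cdots>0$. As $K\to\infty$, we have $\CL\to0$ if and only if $\|\beta\|_*\to\infty$. In particular, $\CL\to0$ if
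\begin{equation}\label{eq:series}
\sum_{k=2}^\infty\frac1{(1+C_k)\log k}=\infty.
\end{equation}
If $C_k/k$ is eventually nondecreasing, then \eqref{eq:series} is also necessary.
\end{corollary}
\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

For example, if $\sigma_k^2=e^{-k}$, then the $\beta_i$ are of constant order, and by \eqref{eq:normbounds} $\CL$ is of order $1/\log\log K$. The bounds of Section~\ref{sec:private} are thus off by an unbounded factor. If $\sigma_k^2=\exp(-k(\log\log k)^a)$ for large $k$, then $\beta_i$ is of order $(\log i)^{-a}$, and $\CL\to0$ exactly when $a\leq1$.

We turn to exact values. For $k\in\set K$, let $R_k^\star$ be the positive solution of
\begin{equation}\label{eq:Rstar}
\frac{4N_k\sinh^2(kR)}{1-e^{-2R}}=P.
\end{equation}
It is unique, because the left-hand side increases from $0$ to $\infty$.

\begin{Theorem}\label{thm:exact}
\begin{enumerate}
\item[(a)] For all noise variances, $\CL\leq\min_kR_k^\star$.
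\item[(b)] If all variances equal $\sigma^2$, then $\CL=R_K^\star$ if and only if a Hadamard matrix of order $K$ exists.
\item[(c)] If all variances equal $\sigma^2$, then $K\CL\to s^\star$ as $K\to\infty$, where $s^\star>0$ solves $2\sinh^2(s)/s=P/\sigma^2$.
\end{enumerate}
\end{Theorem}
\begin{proof}See Section~\ref{sec:thm2}.\end{proof}

The equal-variance case of (a) is the known bound of Section~\ref{sec:private}. The scheme in (b) is a common-message counterpart of the Fourier- and Hadamard-modulated private-message schemes of \cite{Kramer,AMF,Truong,TY}; the main point of (b) is that a Hadamard matrix is necessary. Thus $\CL<R_K^\star$ for every $K>2$ not divisible by four, whereas $\CL=R_K^\star$ for all powers of two and all multiples of four below $2000$ \cite{EKLO}. Equality for all multiples of four is equivalent to the Hadamard conjecture, which is an obstacle to an explicit formula for all parameters.

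For two receivers the exact value extends to a range of unequal variances.

\begin{Proposition}\label{prop:two}
Let $K=2$, and let $\bar R>0$ solve $(\sigma_1^2+\sigma_2^2)(e^{2R}-1)\cosh^2R=P$. If $\sigma_2^2\geq\sigma_1^2\tanh\bar R$, then $\CL=\bar R$.
\end{Proposition}
\begin{proof}See Appendix~\ref{app:two}. The converse part can also be derived from \cite{WMW,BSW,Oz}.\end{proof}

\section{Proof of Proposition~\ref{prop:dual}}\label{sec:prop}
Fix $R<R''<R'<\CL$ and a reliable sequence of schemes \eqref{eq:scheme} of rate $R'$. Receiver~$k$ observes $\Theta\vect d$ plus the independent Gaussian vector $\vect Z_k+\sum_j\mat A_j\vect Z_j$. Let $\mu_k$ be the least eigenvalue of the covariance matrix of this vector. It is positive because $\mat I+\mat A_k$ is invertible. Since
\[
I(M;\vect Y_k)\leq\tfrac12\log(1+nP/\mu_k),
\]
Fano's inequality gives $\mu_k\leq e^{-2nR''}$ for large $n$. Let $\vect u_k$ be a corresponding row eigenvector of norm $e^{nR}$. For large $n$,
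\begin{equation}\label{eq:resid}
\sum_{k}\sum_j\sigma_j^2\|\vect u_k\mat A_j+\delta_{jk}\vect u_k\|^2=e^{2nR}\sum_k\mu_k\leq1.
\end{equation}

Let $\mat U$ have rows $\vect u_1,\ldots,\vect u_K$, and let $\mat U_{>t}$ consist of its columns with index above $t$. Fix $j$ and $t$. Let $\vect a$ be the part of column $t$ of $\mat A_j$ below the diagonal, and put $\vect w=\mat U_{>t}\vect a+u_j(t)\vect e_j$. The matrix $[\mat I,-\mat U_{>t}]$ maps $(\vect w,\vect a)$ to $u_j(t)\vect e_j$. Comparing with the solution of least norm gives
\[
u_j(t)^2\big[(\mat I+\mat U_{>t}\mat U_{>t}\T)^{-1}\big]_{jj}\leq\|\vect a\|^2+\|\vect w\|^2.
\]
Multiply by $\sigma_j^2$ and sum over $j$ and $t$. By \eqref{eq:scheme} and \eqref{eq:resid}, the right-hand side sums to at most $nP+1$. Taking for $\vect v(t)$ the column $n+1-t$ of $\mat U$ proves \eqref{eq:dual}.\qed

We record two consequences of the definitions. Since $\Sigma_{kk}G_{kk}\geq1$ and $\Sigma_{kk}(t)$ is nonincreasing in $t$,
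\begin{align}
G_{kk}(t)&\leq(1+p_k(t))\,G_{kk}(t-1),\label{eq:step}\\
\big(G_{kk}(t)-G_{kk}(s)\big)\Sigma_{kk}(t)&\leq\sum_{\tau\in(s,t]}p_k(\tau),\qquad s\leq t.\label{eq:cond}
\end{align}

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{sec:converse}
Fix $0<R<\CL$ and apply Proposition~\ref{prop:dual} with $n$ a large multiple of $2^{2I+8}$. We show that $R\Lambda\leq6\cdot10^4$. We use Theorem~\ref{thm:exact}(a), whose proof in Section~\ref{sec:parta} depends only on Section~\ref{sec:prop}.

\subsection{Reduction to Regular Indices}
By \eqref{eq:step}, $2nR\leq\sum_tp_k(t)$ for every $k$. Letting $n\to\infty$ in \eqref{eq:dual} gives
\begin{equation}\label{eq:lowsnr}
2R\sum_k\sigma_k^2\leq P.
\end{equation}
Next, use Theorem~\ref{thm:exact}(a) with $N_k\geq\sigma_k^2/k$, $1-e^{-2R}\leq2R$, and $\sinh(kR)\geq kR$. This gives $2\sinh(kR)\leq P/\sigma_k^2$, so $kR\leq2C_k$. Hence
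\begin{equation}\label{eq:single}
R\beta_i\leq2\qquad\text{for all }i.
\end{equation}

Call an index $i\geq1$ \emph{regular} if
\begin{equation}\label{eq:regular}
\ell_i\geq i\qquad\text{and}\qquad R\geq\ell_i4^{-i}.
\end{equation}
We first cover the numbers $R\beta_i$ of all other indices, in the sense of \eqref{eq:norm}, with total weight at most $10$. Singletons cover $i=0$ with weight $2$, and the indices $i\geq1$ with $R<\ell_i4^{-i}$ with total weight $\sum_{i\geq1}2^{-i}=1$. If some index has $\ell_i<i$, let $i_1$ be the largest one. The integers in $[i_1/2,i_1]$ form an admissible set, to which we give weight $2$. By \eqref{eq:single}, $R\leq2i_12^{-i_1}$. So singletons cover the indices below $i_1/2$ with total weight at most $R2^{i_1/2+1}\leq4i_12^{-i_1/2}<5$.

It remains to cover the regular indices.

\subsection{Distributing the Rate over Time Scales}
For $x\geq0$, let $\set D_x$ be the partition of $(0,n]$ into consecutive intervals of length $2^x$. For a regular $i$, put
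\[
\set U_i:=\{k\colon2^{i-1}<k\leq2^i\},\qquad h_i:=24\ell_i,\qquad \bar x_i:=2i+8.
\]
The \emph{growth} of Receiver~$k$ on $J=(s,t]$ is
\[
m_k(J):=\tfrac12\log\big(G_{kk}(t)/G_{kk}(s)\big).
\]
It is nonnegative and additive, and $m_k((0,n])\geq nR$.

Let $k\in\set U_i$. By \eqref{eq:dual}, $\sum_tp_k(t)\leq ne^{2\ell_i}$ for large $n$. Call an interval \emph{good for $k$} if it is contained in some $B\in\set D_{\bar x_i}$ with $\sum_{t\in B}p_k(t)\leq e^{16\ell_i}$. At most $n2^{\bar x_i}e^{-14\ell_i}$ slots are not good. By \eqref{eq:step}, the bound $\log(1+p)\leq\sqrt p$, and the Cauchy--Schwarz inequality, the total growth in these slots is at most
\begin{equation}\label{eq:bad}
\tfrac n2\,2^{i+4}e^{-6\ell_i}\leq\tfrac n2\,4^{-i}\leq\tfrac n2R,
\end{equation}
where we used \eqref{eq:regular}.

For $0\leq x\leq\bar x_i$, define
\[
\nu_i(x):=\frac1{nh_i}\sum_{k\in\set U_i}\ \sum_{\substack{J\in\set D_x\\J\text{ good for }k}}\min\{m_k(J),2h_i\}.
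\]
This is nonincreasing in $x$, so
\[
g_i(x):=\nu_i(x)-\nu_i(x+1)\geq0,\qquad0\leq x<\bar x_i.
\]
By \eqref{eq:step}, the growth in one good slot is less than $2h_i$. Thus \eqref{eq:bad} gives $\nu_i(0)\geq|\set U_i|R/(2h_i)$. On the other hand, \eqref{eq:regular} gives $\nu_i(\bar x_i)\leq2|\set U_i|2^{-\bar x_i}\leq|\set U_i|R/(4h_i)$. Therefore
\begin{equation}\label{eq:rowsum}
\sum_{x=0}^{\bar x_i-1}g_i(x)\geq\frac{|\set U_i|R}{4h_i}=\frac{R\beta_i}{192}.
\end{equation}

\subsection{A Determinant Inequality}
For $\set S\subseteq\set K$, let $f_{\set S}(\mat B):=\frac12\log\det\mat B_{\set S}$, with $f_\emptyset=0$. For $J=(s,t]$ and $h\geq0$, define
\[
\Gamma_{\set S}(J,h):=f_{\set S}\big(\mat G(t)\big)-f_{\set S}\big(\mat G(s)+e^{-2h}(\mat G(t)-\mat G(s))\big).
\]
This is the loss caused by scaling the vectors $\vect v(\tau)$, $\tau\in J$, by $e^{-h}$. Since $\mat G(t)-\mat G(s)$ has rank at most $|J|$, it is a sum of at most $|J|$ terms $\frac12\log\frac{1+y}{1+e^{-2h}y}$ with $y\geq0$. Each term lies in $[0,h]$ and is concave in $h$. Hence
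\begin{equation}\label{eq:Gamma}
0\leq\Gamma_{\set S}(J,h)/h\leq|J|,\quad\text{and}\quad\Gamma_{\set S}(J,h)/h\text{ is nonincreasing in }h>0.
\end{equation}

An \emph{epoch} of $k\in\set U_i$ is an interval $J$ that is good for $k$ and has $m_k(J)\geq h_i$.

\begin{Lemma}\label{lem:key}
Let $i$ be regular, let $\set S\subseteq\set K\setminus\set U_i$, and put $\set T=\set S\cup\set U_i$. Let $W=(t_0,t_q]$ be partitioned into the intervals $J_j=(t_{j-1},t_j]$, $1\leq j\leq q$. Suppose that each $k\in\set U_i$ has $M_k\geq0$ disjoint epochs that are unions of intervals $J_j$. Then
\[
\sum_{j=1}^q\Gamma_{\set T}(J_j,h_i)-\Gamma_{\set S}(W,h_i)\geq\frac{h_i}6\sum_{k\in\set U_i}M_k-2^{-i}|W|.
\]
\end{Lemma}
\begin{proof}
Write $\ell=\ell_i$, $h=h_i$, $\epsilon=e^{-2h}=e^{-48\ell}$, and $\eta=2^ie^{-16\ell}$. Only the given epochs are considered. We scale down all vectors in $W$, and compensate by raising a diagonal entry at the end of each epoch.

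Let $\mat D_j$ be the following diagonal matrix. If $k\in\set U_i$ has completed an epoch by time $t_j$, its $k$-th entry is $e^{-32\ell}G_{kk}(t)$, where $t$ is the end of the latest such epoch. All other entries are zero. At the end $t$ of an epoch $(s,t]$ we have $G_{kk}(s)\leq G_{kk}(t)/2$, so \eqref{eq:cond} gives $G_{kk}(t)\Sigma_{kk}(t)\leq2e^{16\ell}$. As $\Sigma_{kk}$ is nonincreasing, $\operatorname{tr}(\mat D_j\Sigma(t_j))\leq\eta$, and thus $\mat D_j\preceq\eta\mat G(t_j)$. It follows that
\begin{equation}\label{eq:dom}
\hat{\mat G}_j:=\mat G(t_0)+\epsilon\big(\mat G(t_j)-\mat G(t_0)\big)+\mat D_j\preceq(1+\eta)\mat G(t_j).
\end{equation}

We pass from $\hat{\mat G}_{j-1}$ to $\hat{\mat G}_j$ in two steps. First add $\epsilon\mat B_j$, where $\mat B_j=\mat G(t_j)-\mat G(t_{j-1})$. The increment $f_{\set T}(\mat A+\epsilon\mat B_j)-f_{\set T}(\mat A)$ is nonincreasing in the positive definite matrix $\mat A$, and $\mat B_j$ has rank at most $|J_j|$. By \eqref{eq:dom}, this step therefore increases $f_{\set T}$ by at least
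\begin{align*}
&f_{\set T}\big(\mat G(t_{j-1})+\epsilon\mat B_j\big)-f_{\set T}\big(\mat G(t_{j-1})\big)-\tfrac\eta2|J_j|\\
&\qquad=f_{\set T}\big(\mat G(t_j)\big)-f_{\set T}\big(\mat G(t_{j-1})\big)-\Gamma_{\set T}(J_j,h)-\tfrac\eta2|J_j|.
\end{align*}

Then update, one at a time, the diagonal entries of those $k$ that have an epoch $(s,t_j]$. Since $G_{kk}(s)\leq\epsilon G_{kk}(t_j)$, the $k$-th diagonal entry of the current matrix is at most $3\epsilon G_{kk}(t_j)$ before the update. Afterwards it is at least $e^{-32\ell}G_{kk}(t_j)$. For positive definite $\mat A$ and $c\geq0$,
\[
\frac{\det(\mat A+c\,\vect e_k\vect e_k\T)}{\det\mat A}=1+c(\mat A^{-1})_{kk}\geq\frac{A_{kk}+c}{A_{kk}}.
\]
Each update thus increases $f_{\set T}$ by at least $\frac12\log(e^{16\ell}/3)\geq4\ell=h/6$. Summing over $j$ and using $\hat{\mat G}_0=\mat G(t_0)$, we get
\begin{equation}\label{eq:lower}
f_{\set T}(\hat{\mat G}_q)\geq f_{\set T}\big(\mat G(t_q)\big)-\sum_j\Gamma_{\set T}(J_j,h)+\frac h6\sum_kM_k-\frac\eta2|W|.
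\end{equation}

For the opposite direction, note that $f_{\set T}-f_{\set S}$ is half the log-determinant of a Schur complement of size $|\set U_i|$. Schur complements are monotone in the semidefinite order, so \eqref{eq:dom} gives
\[
f_{\set T}(\hat{\mat G}_q)-f_{\set S}(\hat{\mat G}_q)\leq f_{\set T}\big(\mat G(t_q)\big)-f_{\set S}\big(\mat G(t_q)\big)+\frac\eta2|\set U_i|.
\]
Because $\mat D_q$ vanishes on $\set S$, we have $f_{\set S}(\hat{\mat G}_q)=f_{\set S}(\mat G(t_q))-\Gamma_{\set S}(W,h)$. Comparing with \eqref{eq:lower} proves the lemma, since $\frac\eta2(|W|+|\set U_i|)\leq4^ie^{-16i}|W|\leq2^{-i}|W|$.
\end{proof}

\subsection{Chains Have Bounded Weight}
Consider the pairs $(i,x)$ with $i$ regular and $0\leq x<\bar x_i$. Order them by $(i,x)\leq(i',x')$ if $i\leq i'$ and $x\leq x'$, and give $(i,x)$ the weight $g_i(x)$.

\begin{Lemma}\label{lem:chain}
Every chain in this order has total weight at most $60$.
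\end{Lemma}
\begin{proof}
Let $\set T_i$ be the union of the $\set U_j$ over the regular $j\geq i$, and put
\[
F_i(x):=\frac1{nh_i}\sum_{J\in\set D_x}\Gamma_{\set T_i}(J,h_i).
\]
By \eqref{eq:Gamma}, $F_i(x)\in[0,1]$. Let $i^+$ be the next regular index after $i$. If there is none, put $\set T_{i^+}=\emptyset$ and $F_{i^+}=0$. We claim that for $0\leq x\leq x'<\bar x_i$,
\begin{equation}\label{eq:drop}
F_i(x)-F_{i^+}(x')\geq\frac1{30}\sum_{z=x}^{x'}g_i(z)-2^{-i}.
\end{equation}

For $k\in\set U_i$ and $W\in\set D_{x'}$ good for $k$, scan the intervals of $\set D_x$ in $W$ from left to right. Close an epoch whenever the growth since the last closing, or since the start of $W$, reaches $h_i$. Let $M_k(W)$ be the number of epochs obtained, and put $M_k(W)=0$ if $W$ is not good. The sum of $\min\{m_k(J),2h_i\}$ over the intervals $J\in\set D_x$ of one epoch is at most $3h_i$. Over the unfinished remainder of $W$ it is less than $h_i$.

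Now let $W^+\in\set D_{x'+1}$ be good for $k$, with halves $W$ and $W'$. Then
\[
\sum_{J\in\set D_x,\,J\subseteq W^+}\min\{m_k(J),2h_i\}-\min\{m_k(W^+),2h_i\}\leq5h_i\big(M_k(W)+M_k(W')\big).
\]
Indeed, if there is no epoch, then $m_k(W^+)<2h_i$ and the left-hand side is zero. Otherwise the preceding bounds apply. Summing over $W^+$ and $k$ gives
\[
\sum_{z=x}^{x'}g_i(z)=\nu_i(x)-\nu_i(x'+1)\leq\frac5n\sum_{k\in\set U_i}\sum_{W\in\set D_{x'}}M_k(W).
\]
Apply Lemma~\ref{lem:key} with $\set S=\set T_{i^+}$ to each $W\in\set D_{x'}$, sum, and divide by $nh_i$. Since $h_{i^+}\geq h_i$, \eqref{eq:Gamma} shows that $\frac1{nh_i}\sum_W\Gamma_{\set S}(W,h_i)\geq F_{i^+}(x')$. This proves \eqref{eq:drop}.

Given a chain, let $x_i'$ be the largest second coordinate among its elements with first coordinate at most $i$, or $0$ if there are none. Define $x_i$ in the same way from the elements with first coordinate less than $i$. Then $x_i\leq x_i'<\bar x_i$ and $x_{i^+}=x_i'$, and every element $(i,z)$ of the chain has $x_i\leq z\leq x_i'$. Sum \eqref{eq:drop} over the regular $i$ with $(x,x')=(x_i,x_i')$. The left-hand sides telescope to at most $1$, so the weight of the chain is at most $30(1+\sum_{i\geq1}2^{-i})=60$.
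\end{proof}

\subsection{From Chains to Admissible Sets}
We use the weighted form of Mirsky's argument \cite{Mirsky}. Let $H(i,x)$ be the largest weight of a chain with greatest element $(i,x)$, and assign to $(i,x)$ the real interval
\[
\big(H(i,x)-g_i(x),\,H(i,x)\big]\subseteq(0,60].
\]
Distinct comparable pairs receive disjoint intervals. So the pairs whose intervals contain a given $\tau$ have distinct first coordinates, and their second coordinates strictly decrease as the first ones increase.

Let $\set E_\tau$ be the set of these first coordinates. If it is nonempty with minimum $i_0$, then
\[
|\set E_\tau|\leq\bar x_{i_0}=2i_0+8\leq5(i_0+1).
\]
Hence $\set E_\tau$ is a union of at most five admissible sets. By \eqref{eq:rowsum}, each regular $i$ belongs to $\set E_\tau$ for a set of $\tau$ of measure at least $R\beta_i/192$. Integrating over $\tau$, we cover the numbers $R\beta_i$ of the regular indices with total weight at most $192\cdot5\cdot60=57600$. Together with the other indices and \eqref{eq:lowsnr}, this gives
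\[
R\Lambda\leq57600+10+\tfrac12<6\cdot10^4,
\]
which completes the converse.

\section{Proof of Theorem~\ref{thm:main}: Coding Scheme}\label{sec:scheme}
\subsection{Refinement and Time Sharing}
\begin{definition}
Rates $r_1,\ldots,r_K\geq0$ are \emph{feasible with power $\Pi$} if for each $n$ there is an $n$-slot strategy with the following properties. The transmitter is given arbitrary random variables $\xi_1,\ldots,\xi_K$ with $\E[\xi_k^2]\leq1$, independent of the noises in these slots. Its inputs are linear in these variables and the earlier outputs, and have expected total energy at most $n\Pi+o(n)$. Receiver~$k$ forms a linear estimate $\hat\xi_k$ with
\[
\E[(\xi_k-\hat\xi_k)^2]\leq e^{-2nr_k+o(n)}.
\]
Neither the strategy nor the $o(n)$ terms depend on the law of the $\xi_k$.
\end{definition}

The errors $\xi_k-\hat\xi_k$ are linear functions known to the transmitter. It can divide them by the square roots of the above bounds and use the results as the variables of a second strategy. Thus time sharing is possible: the set of feasible tuples $(r_1,\ldots,r_K,\Pi)$ is convex.

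If rates $r_k\geq R$ are feasible with power $\Pi<P$, then $\CL\geq R$. To see this, take equally spaced message points in $[-1,1]$ and $\xi_k=\Theta$ for all $k$. By Chebyshev's inequality, nearest-neighbor decoding is reliable at every rate below $R$.

\begin{Lemma}\label{lem:filter}
Let $\set A\subseteq\set K$. For $k\in\set A$, let $r_k>0$, let $\vect u_k=(u_k(t))_{t\geq1}$ be a nonzero real row sequence with $|u_k(t)|\leq e^{-r_kt}$, and let $\mat A_k$ be an infinite real strictly lower-triangular matrix. Suppose that
\[
\vect u_k\mat A_j=-\delta_{jk}\vect u_k\quad(j,k\in\set A),\qquad
\sum_{j\in\set A}\sigma_j^2\|\mat A_j\vect e_t\|^2\leq\Pi\quad(t\geq1).
\]
Then these rates, with $r_k=0$ outside $\set A$, are feasible with power $\Pi$.
\end{Lemma}
\begin{proof}
The first condition makes the $\vect u_k$ linearly independent. So there are finitely supported $\vect d_j$ with $\vect u_k\vect d_j=\delta_{jk}$. Send the first $n$ entries of $\sum_{j\in\set A}(\xi_j\vect d_j+\mat A_j\vect Z_j)$, which takes energy at most $n\Pi+O(1)$. For large $n$, the estimate $\hat\xi_k=\sum_{s\leq n}u_k(s)Y_{k,s}$ satisfies
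\[
\xi_k-\hat\xi_k=\sum_{j\in\set A}\sum_{t\leq n}Z_{j,t}\sum_{s>n}u_k(s)A_j(s,t).
\]
By the Cauchy--Schwarz inequality, its second moment is at most $n\Pi\sum_{s>n}e^{-2r_ks}$.
\end{proof}

For a single receiver, the choices $u_k(t)=e^{-rt}$ and $A_k(s,t)=-(e^{2r}-1)e^{-r(s-t)}$ for $s>t$ give rate $r$ with the Schalkwijk--Kailath power $\sigma_k^2(e^{2r}-1)$.

\subsection{A Layered Scheme}
As in the control-theoretic approach of \cite{Elia}, we obtain the feedback filters by interpolation.

\begin{Lemma}\label{lem:layers}
Let $\lambda_0,\lambda_1,\ldots$ be finitely many numbers with $\lambda_m\geq4$ and $\lambda_m\geq2\lambda_{m+1}$. Let $\set G_0,\set G_1,\ldots$ be disjoint sets of receivers, where $|\set G_m|\leq2^m$ and the noise variances in $\set G_m$ are at most $\varsigma_m^2$. Then the rates $r_k=\lambda_m2^{-m}$, $k\in\set G_m$, are simultaneously feasible with power $2\sum_m\varsigma_m^2e^{6\lambda_m}$.
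\end{Lemma}
\begin{proof}
Define the polynomials
\[
\varphi_m(z)=z^{2^m}-e^{-\lambda_m},\qquad Q_m=\prod_{m'\neq m}\varphi_{m'}.
\]
At a zero $z$ of $\varphi_m$ we have $|z|=e^{-\lambda_m2^{-m}}$, and hence
\[
|\varphi_{m'}(z)|\geq(1-e^{-\lambda_{m'}/2})\cdot
\begin{cases}e^{-\lambda_m2^{m'-m}},&m'<m,\\ e^{-\lambda_{m'}},&m'>m.\end{cases}
\]
Since $\sum_{m'}e^{-\lambda_{m'}/2}<1/6$, it follows that $|Q_m(z)|\geq\frac56e^{-2\lambda_m}$. On the unit circle, $|Q_m|\leq\prod_{m'}(1+e^{-\lambda_{m'}})\leq1.02$.

Let $\psi_m(z)=\sum_{s=1}^{2^m}c_sz^s$ agree with $1/Q_m$ at the $2^m$ zeros of $\varphi_m$. Its coefficients are real by conjugation symmetry. The zeros are equally spaced on a circle, so the discrete Parseval identity gives
\[
e^{-2\lambda_m}\sum_sc_s^2\leq\sum_sc_s^2e^{-2s\lambda_m2^{-m}}\leq\tfrac{36}{25}e^{4\lambda_m}.
\]
The polynomial $\Psi_m=Q_m\psi_m$ equals $1$ at the zeros of $\varphi_m$. It vanishes at the origin and at the zeros of every other $\varphi_{m'}$. By Parseval's identity on the unit circle, the sum of its squared coefficients is at most $2e^{6\lambda_m}$.

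Let $\mat T_m$ be the strictly lower-triangular matrix whose $(s,t)$ entry is the coefficient of $z^{s-t}$ in $\Psi_m$. Right multiplication by $\mat T_m$ multiplies the row sequence $(z^t)_{t\geq1}$ by $\Psi_m(z)$. Assign distinct residue classes modulo $2^m$ to the receivers in $\set G_m$, and let $\mat P_k$ be the diagonal projection onto the slots in the class of $k$. For $k\in\set G_m$, put
\[
\vect u_k=(e^{-r_kt})_{t\geq1}\,\mat P_k,\qquad\mat A_k=-\mat T_m\mat P_k.
\]
Then $\vect u_k$ is a linear combination of the sequences $(z^t)$ with $\varphi_m(z)=0$. Thus $\vect u_k\mat T_{m'}=\delta_{mm'}\vect u_k$, and so $\vect u_k\mat A_j=-\delta_{jk}\vect u_k$. In any given column, at most one of the matrices $\mat A_k$, $k\in\set G_m$, is nonzero. Lemma~\ref{lem:filter} now applies.
\end{proof}

\subsection{Schedule and Analysis}
Let $R=1/(64\Lambda)$. The \emph{level} of Receiver~$k$ is $\lfloor\log_2\ell_i\rfloor$, where $i=\lfloor\log_2k\rfloor$. For each level $j$ that occurs, let $i_j$ be the largest index with $\lfloor\log_2\ell_{i_j}\rfloor=j$. Fewer than $2^{i_j+1}$ receivers have level at most $j$, and
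\begin{equation}\label{eq:level}
\beta_{i_j}>2^{i_j-j-1}.
\end{equation}
We divide the time into two halves.

\subsubsection{Levels $j\leq4$}
Suppose that $K_0>0$ receivers have these levels. By \eqref{eq:level} and \eqref{eq:normbounds}, $K_0\leq64\|\beta\|_*\leq1/R$. Serve each of them alone at rate $2K_0R$ during a fraction $1/(2K_0)$ of the time. Each obtains the average rate $R$, and the contribution to the average power is at most
\[
\frac{e^{4K_0R}-1}{2K_0}\sum_k\sigma_k^2\leq\frac{e^4-1}2R\sum_k\sigma_k^2<\frac P2.
\]

\subsubsection{Levels $j\geq5$}
Take optimal weights in \eqref{eq:norm}, and give each admissible $\set E$ a fraction $w_{\set E}/(2\|\beta\|_*)$ of the time. In this fraction, serve the levels $j\geq5$ with $i_j\in\set E$ by Lemma~\ref{lem:layers}. List them in decreasing order as the layers $m=0,1,\ldots$, and put $\lambda_m=2^{j-3}$ if level $j$ is layer $m$.

Admissibility gives $m\leq|\set E|-1\leq i_j$. We can therefore split level $j$ into $2^{i_j+1-m}$ possibly empty sets of size at most $2^m$, and use each as $\set G_m$ for an equal share of the time. While $\set E$ is in use, every receiver of level $j$ then obtains the rate $2^{j-3}2^{-i_j-1}$. By \eqref{eq:norm} and \eqref{eq:level}, its overall rate is at least
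\[
\frac{\beta_{i_j}}{2\|\beta\|_*}\,2^{j-i_j-4}\geq\frac1{64\|\beta\|_*}\geq R.
\]
A receiver of level $j\geq5$ has $C_k\geq2^j-1$, and hence $\sigma_k^2\leq Pe^{-2^j}$. So the power in this half is at most $2P\sum_{j\geq5}e^{-2^j/4}<P/4$.

All receivers obtain rate at least $R$ with total power below $P$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:thm2}
\subsection{Upper Bound}\label{sec:parta}
The argument is related to the dependence-balance converse of \cite{HW,AWKJ}. We arrange it as an identity so that the case of equality can be read off.

Apply Proposition~\ref{prop:dual} with $0<R<\CL$. Deleting coordinates preserves \eqref{eq:dual}, because $[(\mat G_{\set S})^{-1}]_{kk}\leq\Sigma_{kk}$. It therefore suffices to deduce $R\leq R_K^\star$ from \eqref{eq:dual}.

Let $\mat Q(t)$ be the correlation matrix of $\Sigma(t-1)$, and define
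\begin{gather*}
a_k(t)=v_k(t)\sqrt{\Sigma_{kk}(t-1)},\qquad
s(t)=\frac12\log\frac{\det\mat G(t)}{\det\mat G(t-1)},\\
r_k(t)=\frac12\log\frac{\Sigma_{kk}(t-1)}{\Sigma_{kk}(t)},\qquad
\vect b(t)=e^{-s(t)}\mat Q(t)\vect a(t).
\end{gather*}
We omit $t$ where possible. We have $a_k^2=p_k$ and $e^{2s}=1+\vect a\T\mat Q\vect a$. Together with the Sherman--Morrison formula, this gives
\begin{equation}\label{eq:update}
\vect a\T\vect b=2\sinh s,\qquad b_k^2=1-e^{-2r_k},\qquad
\mat Q(t+1)=\mat D(\mat Q-\vect b\vect b\T)\mat D,
\end{equation}
where $\mat D=\operatorname{diag}(e^{r_1},\ldots,e^{r_K})$. Hence, for all positive $w_1,\ldots,w_K$ and $\theta$,
\begin{equation}\label{eq:identity}
\sum_kw_kp_k=\sum_kw_k\Big(a_k-\frac{\theta b_k}{w_k}\Big)^2+4\theta\sinh s+\theta^2\sum_k\frac{e^{-2r_k}-1}{w_k}.
\end{equation}

By \eqref{eq:dual} and \eqref{eq:cond},
\[
(1+e^{2nR})^{-1}\leq\Sigma_{kk}(n)\leq e^{-2nR}(nP+1)/\sigma_k^2.
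\]
By Hadamard's inequality, $\prod_k\Sigma_{kk}(n)^{-1}\leq\det\mat G(n)\leq\prod_kG_{kk}(n)$. So the time averages of $r_k$ and $s$ tend to $R$ and $KR$ as $n\to\infty$. The last two terms of \eqref{eq:identity} are convex in $s\geq0$ and in the $r_k$. Averaging over time, applying Jensen's inequality, and optimizing $\theta$ yields
\begin{equation}\label{eq:weighted}
\varliminf_{n\to\infty}\frac1n\sum_{t,k}w_kp_k(t)\geq\frac{4\sinh^2(KR)}{(1-e^{-2R})\sum_k1/w_k}.
\end{equation}
The choice $w_k=\sigma_k^2$ proves (a).

\subsection{A Hadamard Matrix Is Sufficient}\label{sec:had}
Let $\vect h_1,\vect h_2,\ldots$ run periodically through the columns of a Hadamard matrix of order $K$. For $R>0$, let the $K$ sequences $\vect u_k$ be the coordinates of $\vect u(t)=e^{-Rt}\vect h_t$. Put
\[
\mat B_t=\sum_{s>t}\vect u(s)\vect u(s)\T=\frac{e^{-2Rt}}{1-e^{-2KR}}\sum_{m=1}^Ke^{-2Rm}\vect h_{t+m}\vect h_{t+m}\T
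\]
and $A_j(s,t)=-u_j(t)\vect u(s)\T\mat B_t^{-1}\vect e_j$ for $s>t$. Then $\vect u_k\mat A_j=-\delta_{jk}\vect u_k$. Since $\vect h_{t+1},\ldots,\vect h_{t+K}$ are orthogonal,
\[
\|\mat A_j\vect e_t\|^2=u_j(t)^2(\mat B_t^{-1})_{jj}=\frac{1-e^{-2KR}}{K^2}\sum_{m=1}^Ke^{2Rm}=\frac{4\sinh^2(KR)}{K^2(1-e^{-2R})}=:\pi_K(R).
\]
By Lemma~\ref{lem:filter}, the common rate $R$ is feasible with power $\pi_K(R)\sum_k\sigma_k^2$. For equal variances this power is less than $P$ whenever $R<R_K^\star$. Thus $\CL=R_K^\star$.

\subsection{A Hadamard Matrix Is Necessary}
Assume equal variances and $\CL=R_K^\star=:R^\star$. Apply Proposition~\ref{prop:dual} to rates increasing to $R^\star$, with blocklengths growing so fast that the time averages of $r_k$ and $s$ tend to $R^\star$ and $KR^\star$. In \eqref{eq:identity}, take $w_k=1$ and
\[
\theta=\frac{2\sinh(KR^\star)}{K(1-e^{-2R^\star})}.
\]
The sum of the last two terms is a strictly convex function of $(s,r_1,\ldots,r_K)$ on $s\geq0$, with value $P/\sigma^2$ at $(KR^\star,R^\star,\ldots,R^\star)$. Let $\Delta(t)\geq0$ be its excess over the tangent plane at this point, plus $\|\vect a(t)-\theta\vect b(t)\|^2$. By \eqref{eq:dual} and \eqref{eq:identity}, the time average of $\Delta$ tends to zero.

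We can therefore choose, for each blocklength, $K$ consecutive slots on which the sum of $\Delta$ tends to zero. In these slots $s\to KR^\star$, $r_k\to R^\star$, and $\vect a-\theta\vect b\to0$. The matrices $\mat Q$ and the vectors $\vect b$ are bounded, so along a subsequence they converge to symmetric matrices $\mat Q_1,\ldots,\mat Q_K$ and vectors $\vect b_1,\ldots,\vect b_K$. By \eqref{eq:update}, all entries of each $\vect b_t$ equal $\pm\sqrt{1-e^{-2R^\star}}$. With $\mu=e^{KR^\star}/\theta$, we also have
\[
\mat Q_t\vect b_t=\mu\vect b_t,\qquad\|\vect b_t\|^2=\mu(1-e^{-2KR^\star}),\qquad
\mat Q_{t+1}=e^{2R^\star}(\mat Q_t-\vect b_t\vect b_t\T).
\]

We claim that for $1\leq t<t'\leq K$,
\[
\mat Q_{t'}\vect b_t=\mu e^{2(t'-t-K)R^\star}\vect b_t\qquad\text{and}\qquad\vect b_{t'}\T\vect b_t=0.
\]
The first relation holds for $t'=t+1$ by the preceding display. It implies the second, because $\vect b_t$ and $\vect b_{t'}$ are then eigenvectors of $\mat Q_{t'}$ with different eigenvalues. The two together imply the first relation for $t'+1$. This proves the claim, so after scaling, $\vect b_1,\ldots,\vect b_K$ are the columns of a Hadamard matrix. Part (b) follows.

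\subsection{Many Receivers}
Let all variances equal $\sigma^2$, so that $N_K=\sigma^2/K$. Equation \eqref{eq:Rstar} and $1-e^{-2R}\leq2R$ give $KR_K^\star\leq s^\star$. Thus $R_K^\star\to0$, and \eqref{eq:Rstar} gives $KR_K^\star\to s^\star$.

Let $K'\geq K$ be the least order of a Hadamard matrix. Using only $K$ of the $K'$ pairs $(\vect u_k,\mat A_k)$ of Section~\ref{sec:had} shows that $R_{K'}^\star\leq\CL\leq R_K^\star$. A Hadamard matrix of order $p+1$ exists for every prime $p\equiv3\pmod4$ \cite{Paley}. By the prime number theorem for arithmetic progressions, $K'/K\to1$. This proves (c).

\appendices
\section{Proof of Corollary~\ref{cor}}\label{app:cor}
The quantity $\|\beta\|_*$ is nondecreasing in $K$. If it tends to infinity, so does $\Lambda$. If it is bounded by $c$, then $\beta_i\leq c$ for all $i$, and so $1+C_k\geq k/(2c)$ for all $k$. In this case $\sum_k\sigma_k^2<\infty$ and $\Lambda$ is bounded. The first assertion now follows from Theorem~\ref{thm:main}.

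By Cauchy condensation, \eqref{eq:series} is equivalent to $\sum_i\beta_i/(i+1)=\infty$. Its sufficiency thus follows from \eqref{eq:normbounds}. If $C_k/k$ is eventually nondecreasing, then $\beta_i$ is within constant factors of the eventually nonincreasing sequence $2^i/C_{2^i}$. A second condensation shows that the right-hand side of \eqref{eq:normbounds} is then bounded whenever $\sum_i\beta_i/(i+1)<\infty$.

\section{Proof of Proposition~\ref{prop:two}}\label{app:two}
Since $\pi_2(R)=(e^{2R}-1)\cosh^2R$, Section~\ref{sec:had} gives $\CL\geq\bar R$.

Suppose that $\bar R<R<\CL$, and use the notation of Section~\ref{sec:parta}. Along a subsequence, the time averages of $p_1$ and $p_2$ converge to limits $P_1$ and $P_2$ with $\sigma_1^2P_1+\sigma_2^2P_2\leq P$. By \eqref{eq:weighted},
\begin{equation}\label{eq:two1}
P_1+P_2>2\pi_2(\bar R).
\end{equation}
Let $\rho$ be the off-diagonal entry of $\mat Q$, and put
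\[
y_1=a_1^2(1-\rho^2)=\frac{G_{11}(t)}{G_{11}(t-1)}-1,\qquad y=e^{2s}-1=y_1+(a_2+\rho a_1)^2.
\]
With $\tau=\tanh\bar R$, the Cauchy--Schwarz inequality gives
\[
p_1+\tau p_2=y_1+\rho^2a_1^2+\tau a_2^2\geq\frac{y_1+\tau y}{1+\tau}.
\]
The time averages of $\log(1+y_1)$ and $\log(1+y)$ tend to $2R$ and $4R$. By Jensen's inequality and $R>\bar R$,
\begin{equation}\label{eq:two2}
P_1+\tau P_2>\frac{e^{2\bar R}-1+\tau(e^{4\bar R}-1)}{1+\tau}=(1+\tau)\pi_2(\bar R).
\end{equation}
Since $\tau\leq\sigma_2^2/\sigma_1^2\leq1$, a nonnegative combination of \eqref{eq:two1} and \eqref{eq:two2} yields
\[
\sigma_1^2P_1+\sigma_2^2P_2>(\sigma_1^2+\sigma_2^2)\pi_2(\bar R)=P,
\]
a contradiction.

\end{document}
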